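# A metric between diffusive processes on networks that controls cuts and commute times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what a small dissimilarity between two diffusive processes implies about the underlying networks. The cosine dissimilarity of Riascos and Hernández Padilla and the graph diffusion distance can both tend to zero while the weight of a cut changes by a factor equal to the number of nodes $N$. We use instead the largest Hellinger distance $h$ between the occupation probabilities, over all times and initial nodes. For undirected networks with polynomially bounded weights and equal stationary distributions, we prove that the two Dirichlet forms, and hence all cuts and commute times, agree within a factor $(1+h\sqrt{\log N})^{O(1)}$ whenever $h\le 1/30$. The general bound allows arbitrary weights and different stationary distributions. An explicit pair of isomorphic networks shows that the logarithm cannot be removed.

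## 1. Introduction

Random walks are a basic model of transport on networks and a basic probe of their structure [1, 2]. At short times a walker explores its neighborhood, and at long times it responds to communities and bottlenecks. It is therefore natural to compare two networks by following diffusion on both.

Many distances between networks are available [3, 4]. The graph diffusion distance maximizes over time the Frobenius norm of the difference of two propagators [5]. It has been extended to networks of different sizes [6], and related quantities are used in statistics [7] and sparsification [8]. DeltaCon compares square roots of node affinities at one scale [9], and the resistance perturbation distance compares effective resistances directly [10]. Riascos and Hernández Padilla [11] introduced a cosine dissimilarity between the states of two random walks, averaged over the initial node and maximized over time. They explored it for circulant networks, rewiring, bias and resetting, and noted that it is not a metric.

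A standard notion of structural closeness is spectral approximation, which requires the quadratic forms of two Laplacians to agree up to a factor [12]. Approximations of this type can be transferred from a network to its random walks [13]. To our knowledge, the reverse passage, from an additive error in the occupation probabilities to a multiplicative error in the quadratic form, has not been established with only a logarithmic dependence on the size of the network.

In this contribution we establish this passage and show that a logarithm is necessary. In Sec. 2 we define the metric and prove the main bound. In Sec. 3 we treat circulant networks, where the logarithm disappears and where the measure of Ref. [11] can overlook a community structure. In Sec. 4 we study two rewirings. The first shows that the measures of Refs. [5, 11] admit no comparable guarantee, and the second gives the lower bound.

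## 2. General theory

### 2.1. Diffusion on networks

Consider a connected undirected network with $N\ge2$ nodes and weights $\Omega_{ij}=\Omega_{ji}\ge0$, with loops allowed. Let $S_i=\sum_j\Omega_{ij}$. The transition matrix $\mathbf W$ has elements $w_{i\to j}=\Omega_{ij}/S_i$, and the normalized Laplacian is $\hat{\mathcal L}=\mathbb I-\mathbf W$. The occupation probabilities $p_{ij}(t)$ are the elements of $P_t=e^{-t\hat{\mathcal L}}$.

The stationary distribution is $\nu_i=S_i/\sum_lS_l$. The Laplacian is self-adjoint for $\langle f,g\rangle=\sum_i\nu_if_ig_i$, with norm $\|\cdot\|$, and has eigenvalues $0=\xi_1<\xi_2\le\dots\le\xi_N\le2$. Its Dirichlet form is
$$\mathcal E(f)=\langle f,\hat{\mathcal L}f\rangle=\frac12\sum_{i,j}\nu_iw_{i\to j}(f_i-f_j)^2 .$$

Primes refer to a second network on the same nodes. We define $\kappa\ge1$ as the smallest number such that
$$\kappa^{-1}\mathcal E(f)\le\mathcal E'(f)\le\kappa\,\mathcal E(f)\qquad\text{for all } f. \tag{1}$$
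For the indicator of a set, $\mathcal E$ is the weight of the corresponding cut divided by $\sum_lS_l$. The commute time between $i$ and $j$ is $\max_f(f_i-f_j)^2/\mathcal E(f)$ [14]. Therefore all normalized cut weights and all commute times of the two networks agree within the factor $\kappa$.

We also use
$$\rho=\max_i\max\Big\{\frac{\nu_i}{\nu_i'},\frac{\nu_i'}{\nu_i}\Big\}^{1/2},\qquad \xi_*=\min\{\xi_2,\xi_2'\},\qquad \Lambda=\log_2\frac4{\xi_*}\ge1 .$$
The norms $\|\cdot\|$ and $\|\cdot\|'$ agree within the factor $\rho$. For unweighted networks $\xi_2\ge N^{-3}$ [15, Lemma 1.9], so $\Lambda\le2+3\log_2N$. By comparison with this case, $\Lambda=O(\log N)$ for polynomially bounded weight ratios.

### 2.2. A metric between diffusive processes

The dissimilarity of Ref. [11] is
$$\mathcal D_i(t)=1-\frac{(P_tP_t')_{ii}}{\sqrt{(P_{2t})_{ii}(P'_{2t})_{ii}}},\qquad |\bar{\mathcal D}|_{\max}=\sup_{t\ge0}\frac1N\sum_i|\mathcal D_i(t)|. \tag{2}$$
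We apply the cosine to the square roots of the probabilities, which gives the classical Hellinger distance, and we keep the worst initial node:
$$\mathcal H_i(t)^2=1-\sum_j\sqrt{p_{ij}(t)p'_{ij}(t)},\qquad h=\sup_{t\ge0}\max_i\mathcal H_i(t). \tag{3}$$
Here $\sqrt2\,\mathcal H_i$ is the Euclidean distance between the vectors $\sqrt{p_{i\cdot}}$ and $\sqrt{p'_{i\cdot}}$, and $P_t$ determines $\hat{\mathcal L}$. Hence $h$ is a metric on random walks, with values in $[0,1]$. Our main result describes what it controls.

**Theorem 1.** *For two connected undirected networks on the same nodes, let $\epsilon=h\sqrt{2\Lambda+96}$.*

*(a) If $\rho^2\epsilon<1$, then*
$$\sqrt\kappa\le\rho\,\frac{1+\epsilon}{1-\rho^2\epsilon}. \tag{4}$$

*(b) If $h\le1/30$, then*
$$\kappa\le88\rho^2\,(1+32\rho^4h^2\Lambda)^{43}. \tag{5}$$

*Consequently, there is a universal constant $C$ such that, whenever $h\le1/30$,*
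$$\kappa\le\big[\rho\,(1+h\sqrt\Lambda)\big]^{C}. \tag{6}$$

Parts (a) and (b) are proved in Secs. 2.3 and 2.4. To deduce Eq. (6), put $X=\rho(1+h\sqrt\Lambda)$ and note that $\epsilon\le10h\sqrt\Lambda$. If $\rho^2\epsilon\le1/2$, Eq. (4) gives $\kappa\le\rho^6(1+2\epsilon)^4\le X^{80}$. Otherwise $X^2\ge1.1$, and Eq. (5) gives $\kappa\le88\cdot33^{43}X^{174}$, where the prefactor is at most a fixed power of $X$.

For unweighted networks without loops, $\rho$ is itself controlled by $h$. Let $\|\cdot\|_\infty$ be the maximal absolute row sum and let $\omega=\|\mathbf W-\mathbf W'\|_\infty$. Expanding $P_t=e^{-t}e^{t\mathbf W}$ and using $\|\mathbf W^n-\mathbf W'^n\|_\infty\le n\omega$, we find
$$2\sqrt2\,h\ge\|P_t-P'_t\|_\infty\ge t(2e^{-t}-1)\,\omega .$$
At $t=1/3$ this gives $\omega\le20h$. If the degrees of a node satisfy $k_i\le k_i'$, then $\omega\ge2(1-k_i/k'_i)$, and the opposite case is symmetric. It follows that $\rho\le(1-10h)^{-1}$. Thus any two such networks with $h\le1/30$ satisfy
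$$\kappa\le(1+h\sqrt{\log_2N})^{C'} \tag{7}$$
with a universal constant $C'$.

Two-node networks with loops show that the hypotheses are needed. If the hopping probabilities are $1$ in one network and $\alpha\to0$ in the other, then $\rho=1$ and $h^2\le1-2^{-1/2}$, but $\kappa=1/\alpha$ is exponential in $\Lambda$. Some threshold on $h$ is therefore required. If $w_{2\to1}=1$ in both networks, and $w_{1\to2}$ equals $\alpha$ in one and $2\alpha$ in the other, then $h\to0$ and $\kappa\to2$ as $\alpha\to0$. Some dependence on $\rho$ is therefore required.

### 2.3. The regime of small dissimilarity

We decompose the Dirichlet form over dyadic times, as in Littlewood–Paley theory [16]. Fix $f$, write $\Delta_t=P_t-P'_t$, and define
$$\mathcal E_t(f)=\frac{\langle f,(\mathbb I-P_t)f\rangle}{t},\qquad b(t)=\frac{\|f-P_tf\|}{\sqrt{2t}},\qquad a(t)=\frac{\|\Delta_tf\|}{\sqrt{2t}} .$$
The quantities $\mathcal E'_t$ and $b'$ are defined with $P'_t$ and $\nu'$. By the spectral decomposition, $\mathcal E_t(f)$ decreases in $t$ and is at most $\mathcal E(f)\min\{1,1/(t\xi_2)\}$. Moreover,
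$$\mathcal E_t(f)-\mathcal E_{2t}(f)=b(t)^2,\qquad \mathcal E(f)=\sum_{k\in\mathbb Z}b(2^k)^2,\qquad b'(t)\le\rho\,[b(t)+a(t)]. \tag{8}$$

The rows of $\Delta_t$ sum to zero, and $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$. For any constant $c$, the Cauchy–Schwarz inequality then gives
$$|(\Delta_tf)_i|\le\sqrt2\,h\Big[\Big(\sum_jp_{ij}(f_j-c)^2\Big)^{1/2}+\Big(\sum_jp'_{ij}(f_j-c)^2\Big)^{1/2}\Big].$$
We take the norm in $i$, first with $c=f_i$ and then with $c=0$ for an arbitrary function $g$. This yields
$$a(t)\le\sqrt2\,h\Big[\sqrt{\mathcal E_t(f)}+\rho\sqrt{\mathcal E'_t(f)}\Big], \tag{9}$$
$$\|\Delta_tg\|\le2\sqrt2\,h\rho\,\|g\|'. \tag{10}$$

Let $x=\sqrt{\mathcal E(f)}$ and $y=\sqrt{\mathcal E'(f)}$. At most $\Lambda+3$ integers $k\ge-4$ satisfy $2^k\xi_*\le1$, and the remaining terms decay geometrically. Hence Eq. (9) implies
$$\sum_{k\ge-4}a(2^k)^2\le2h^2(x+\rho y)^2(\Lambda+5). \tag{11}$$

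For short times we use the identity
$$(\mathbb I+P_t)\Delta_t=\Delta_{2t}+\Delta_t(\mathbb I-P'_t).$$
The eigenvalues of $P_t$ are at least $e^{-2t}$. Together with Eq. (10), this gives, for $t\le1/32$,
$$a(t)\le\frac{\sqrt2}{1+e^{-2t}}\,[a(2t)+2h\rho\,b'(t)]\le0.73\,[a(2t)+2h\rho\,b'(t)].$$
The quantity $\Sigma=\big(\sum_{k\le-5}a(2^k)^2\big)^{1/2}$ is finite because $a(t)=O(\sqrt t)$. By Minkowski's inequality,
$$\Sigma\le0.73\,[\Sigma+a(1/16)+2h\rho y].$$
With Eq. (9) we obtain $\Sigma\le9.26\,h(x+\rho y)$, so $\Sigma^2\le86h^2(x+\rho y)^2$.

Adding Eq. (11) gives $\sum_{k\in\mathbb Z}a(2^k)^2\le\epsilon^2(x+\rho y)^2$. From Eq. (8) and Minkowski's inequality,
$$y\le\rho\,[x+\epsilon(x+\rho y)].$$
Solving for $y$, and then exchanging the networks, proves Theorem 1(a).

The eigenvalues are controlled without $\Lambda$. For $f$ in the span of the first $l$ eigenvectors of $\hat{\mathcal L}$, Eq. (10) gives
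$$\|P'_tf\|'\ge(\rho^{-2}e^{-t\xi_l}-2\sqrt2h)\|f\|' .$$
The min–max principle at $t=1/\xi_l$ then shows that, for $8h\rho^2<1$ and $l\ge2$,
$$\max\Big\{\frac{\xi'_l}{\xi_l},\frac{\xi_l}{\xi'_l}\Big\}\le1-\ln(\rho^{-2}-8h). \tag{12}$$
The same factor bounds the change in the relaxation time and in Kemeny's constant $\sum_{l\ge2}1/\xi_l$.

### 2.4. The regime of fixed dissimilarity

The preceding argument gives no bound when $h^2\Lambda$ is large, because rare jumps of the second walker may carry most of $\mathcal E'(f)$. We handle these jumps separately, and then repeatedly halve the range of time scales.

Let $(Mu)_i=\sum_jq_{ij}(u_i-u_j)$ define an irreducible reversible process with arbitrary rates and stationary distribution $\nu$. We write
$$\mathcal E_M(f)=\langle f,Mf\rangle,\qquad \mathcal Q(f)=\mathcal E_M(f)+\|f\|^2,\qquad R=(\mathbb I+M)^{-1}.$$
Row $i$ of $R$ is the law of the walker started at $i$ and observed at an independent exponential time $\tau$ of mean one. A second process $M'$ has the corresponding primed quantities.

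**Lemma.** *Suppose that corresponding rows of $R$ and $R'$ are within Hellinger distance $1/30$, and that $\mathcal E_{M'}(g)\le K\mathcal Q(g)$ for all $g$. Then, with $A=160000$, every $f$ satisfies*
$$\mathcal E_{M'}(f)\le(16+192A^2)\,K\,\mathcal E_M(f)+18\,\langle f,(\mathbb I-R')f\rangle'. \tag{13}$$

*Proof.* We may assume that $f$ is real and not constant.

*Step 1: a local scale of displacement.* We construct $\sigma>0$ such that, for all $i$ and all $r>0$,
$$\sum_{j:\,|f_j-f_i|\ge r}R_{ij}\le\frac{\sigma_i}{Ar},\qquad \mathcal Q(\sigma)\le8A^2\mathcal E_M(f). \tag{14}$$

Put $u=Rf$ and $g=f-u=Mu$, and define
$$\gamma_i=\sum_jq_{ij}(u_i-u_j)^2,\qquad \mu_i=g_i^2+\gamma_i+\mathcal E_M(f)>0 .$$
For $\lambda\ge0$ we have $(\lambda^2+2\lambda)/(1+\lambda)^2\le2\lambda$ and $\lambda^2/(1+\lambda)\le\lambda$. The spectral decomposition therefore gives
$$\sum_i\nu_i\mu_i\le3\mathcal E_M(f),\qquad \mathcal Q(g)\le\mathcal E_M(f).$$

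The functional $\frac12\mathcal Q(z)-\sum_i\nu_i\mu_i\ln z_i$ tends to infinity at the boundary of the positive orthant and at infinity. Its minimizer $z>0$ satisfies $(\mathbb I+M)z=\mu/z$. In particular, $\mathcal Q(z)=\sum_i\nu_i\mu_i$.

For a constant $v$, direct expansion gives
$$(\mathbb I+M)(u-v)^2=(f-v)^2-g^2-\gamma .$$
Let $w=(u-v)^2/r^2+z/r$ and $\psi=\min\{1,w\}$. At a node where $w<1$ we have $z<r$, so
$$(\mathbb I+M)\psi\ge(\mathbb I+M)w\ge(f-v)^2/r^2 .$$
At a node where $w\ge1$, the function $\psi$ is maximal, so $(\mathbb I+M)\psi\ge1$. In both cases $(\mathbb I+M)\psi\ge\mathbf 1_{\{|f-v|\ge r\}}$.

We apply the nonnegative matrix $R$ and take $v=f_i$. The sum in Eq. (14) is then at most
$$\min\{1,\;g_i^2/r^2+z_i/r\}\le(|g_i|+z_i)/r .$$
Thus $\sigma=A(|g|+z)$ satisfies Eq. (14), because $\mathcal Q(|g|)\le\mathcal Q(g)$ and $(1+\sqrt3)^2<8$.

For a link $e=\{i,j\}$ of the second process, write $c_e=\nu'_iq'_{ij}$ and $d_e=|f_i-f_j|$, so that $\mathcal E_{M'}(f)=\sum_ec_ed_e^2$. We call $e$ *short* if $d_e\le\frac12\max\{\sigma_i,\sigma_j\}$, and *long* otherwise.

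*Step 2: short links.* Consider the following elements of $L^2(\mathbb R)$, whose norm we denote by $|\cdot|_2$:
$$G_{v,s}(\theta)=s^{-1/2}(s-|\theta-v|)_+,\qquad G_i=G_{f_i,\sigma_i}.$$
Direct integration gives $|G_{v,s}|_2\le s$, $|\partial_vG_{v,s}|_2\le\sqrt2$ and $|\partial_sG_{v,s}|_2\le\sqrt2$. Consequently,
$$|G_i-G_j|_2^2\le4(f_i-f_j)^2+4(\sigma_i-\sigma_j)^2,\qquad \int\mathcal Q(G(\theta))\,d\theta\le4\mathcal E_M(f)+4\mathcal Q(\sigma).$$

If $d=|v-v'|\le s/2$, the functions $G_{v,s}$ and $G_{v',s}$ differ by $d/\sqrt s$ on two intervals of length $s-d$. Their distance is therefore at least $d$. For a short link we take $s=\max\{\sigma_i,\sigma_j\}$ and obtain
$$d_e\le|G_i-G_j|_2+\sqrt2\,|\sigma_i-\sigma_j| .$$
Applying the hypothesis to $\sigma$ and to each $G(\theta)$, we find
$$\sum_{e\text{ short}}c_ed_e^2\le K\,[8\mathcal E_M(f)+12\mathcal Q(\sigma)]\le(8+96A^2)K\,\mathcal E_M(f). \tag{15}$$

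*Step 3: long links are rarely crossed.* For $r\in2^{\mathbb Z}$, let $E_r$ be the set of long links with $r\le d_e<2r$. Let $Z_r$ be the set of their endpoints, and let $V_r(i)$ be the total rate at which the second walker crosses these links from node $i$.

For $i\in Z_r$ we have $\sigma_i<4r$. By Eq. (14), the set $\{j:|f_j-f_i|\ge r/4\}$ has probability at most $16/A=10^{-4}$ under row $i$ of $R$. The square roots of the probabilities of any event differ by at most $\sqrt2$ times the Hellinger distance. Under row $i$ of $R'$, this set therefore has probability at most
$$(0.01+\sqrt2/30)^2<1/300 .$$

Start the second walker at $i\in Z_r$. If it crosses a link of $E_r$ before time $\tau$, it visits some $j\in Z_r$ with $|f_j-f_i|\ge r/2$. By the strong Markov property and the lack of memory of $\tau$, its final value of $f$ is then within $r/4$ of $f_j$ with probability at least $299/300$. Such a value is more than $r/4$ away from $f_i$. Hence the probability of a crossing is at most $1/299$.

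Every crossing starts and ends in $Z_r$. From any initial node, the expected number of crossings before $\tau$ is thus at most $1/298$. This expectation is $R'V_r$.

The nonnegative matrix $R'\operatorname{diag}(V_r)$ therefore has spectral radius at most $1/298$. It is similar to the self-adjoint matrix $R'^{1/2}\operatorname{diag}(V_r)R'^{1/2}$, so
$$\sum_i\nu'_iV_r(i)\,\chi_i^2\le\frac{\mathcal Q'(\chi)}{298}\qquad\text{for all }\chi. \tag{16}$$
This last implication is the discrete version of the usual form bound for Kato-class potentials [17].

*Step 4: the contribution of long links.* Put $u'=R'f$ and $g'=f-u'$. The links with $|u'_i-u'_j|\ge d_e/3$ contribute at most
$$9\,\mathcal E_{M'}(u')\le9\,\langle f,(\mathbb I-R')f\rangle' .$$
Every other link of $E_r$ has an endpoint at which $|g'|\ge r/3$.

We use Maz'ya's truncations [18],
$$\chi_r=\min\{(|g'|-r/6)_+,\;r/6\}.$$
At such an endpoint $\chi_r=r/6$, so $d_e^2\le144\chi_r^2$. By Eq. (16), the remaining links of $E_r$ contribute at most $\frac12\mathcal Q'(\chi_r)$.

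The functions $\chi_r$ are nonnegative, sum to $|g'|$, and have increments of the same sign along each link. Hence
$$\sum_r\mathcal Q'(\chi_r)\le\mathcal Q'(g')\le\mathcal E_{M'}(f).$$
Combining these estimates with Eq. (15),
$$\mathcal E_{M'}(f)\le(8+96A^2)K\,\mathcal E_M(f)+9\,\langle f,(\mathbb I-R')f\rangle'+\tfrac12\mathcal E_{M'}(f).$$
This proves Eq. (13). ∎

We now return to the networks and assume $0<h\le1/30$. For $s>0$, define
$$R_s=(\mathbb I+s\hat{\mathcal L})^{-1}=\int_0^\infty e^{-t}P_{st}\,dt,\qquad L_s=\frac{\mathbb I-R_s}{s},\qquad \mathcal F_s(f)=\langle f,L_sf\rangle .$$
The matrix $L_s$ defines an irreducible reversible process with eigenvalues $\xi_l/(1+s\xi_l)$. The form $\mathcal F_s$ decreases in $s$, and $\mathcal F_s\le\mathcal E_s\le2\mathcal F_s$.

For $s<T$, let $K(s,T)$ be the smallest constant such that
$$\mathcal F'_s(g)\le K(s,T)\,\big[\mathcal F_s(g)+\|g\|^2/T\big]\qquad\text{for all }g.$$
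Let $\Gamma(n)=\sup_{s>0}K(s,2^ns)$.

For $s<U<T$, take $M=UL_s$ and $M'=UL'_s$. Then
$$(\mathbb I+M)^{-1}=\frac{s\,\mathbb I+UR_{s+U}}{s+U},\qquad \mathbb I-(\mathbb I+M')^{-1}=UL'_{s+U}.$$
The squared Hellinger distance is jointly convex, so the Lemma applies with $K=K(s,U)$. Using $\mathcal F'_{s+U}\le\mathcal F'_U$ and $\mathcal F_U\le\mathcal F_s$, we obtain
$$K(s,T)\le(16+192A^2)K(s,U)+18K(U,T).$$
Since $34+192A^2<2^{43}$, it follows that
$$\Gamma(2n)\le2^{43}\,\Gamma(n). \tag{17}$$

To start this recursion, note that $\mathcal F'_s(g)\le\rho^2\|g\|^2/s$ gives $\Gamma(1)\le2\rho^2$. Suppose next that $8nh^2\rho^4\le1$, and put
$$T=2^ns,\qquad x=\sqrt{\mathcal E_s(g)},\qquad y=\sqrt{\mathcal E'_s(g)} .$$
Telescoping Eq. (8) from $s$ to $T$ and using Eq. (9),
$$y\le\rho\big[x+\sqrt{2n}\,h\,(x+\rho y)+\|g\|/\sqrt T\big].$$
Hence $y\le2\rho\,\big(\tfrac32x+\|g\|/\sqrt T\big)$. Since $x^2\le2\mathcal F_s(g)$ and $\mathcal F'_s(g)\le y^2$, the Cauchy–Schwarz inequality gives $\Gamma(n)\le22\rho^2$. In all cases,
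$$\Gamma(n_0)\le22\rho^2\qquad\text{for}\qquad n_0=\max\Big\{1,\Big\lfloor\frac1{8h^2\rho^4}\Big\rfloor\Big\}\ge\frac1{16h^2\rho^4}.$$

Let $j\ge0$ be the smallest integer with $n=2^jn_0\ge\lfloor\Lambda\rfloor$. Then $2^j\le1+32\rho^4h^2\Lambda$ and $2^{n-1}\ge1/\xi_*$. We may subtract a constant from $f$ so that $\sum_i\nu_if_i=0$. Because $\xi'_N\le2$,
$$\mathcal E'(f)\le2\mathcal F'_{1/2}(f)\le2\Gamma(n)\,\big[\mathcal E(f)+\xi_*\|f\|^2\big]\le88\rho^2\,2^{43j}\,\mathcal E(f).$$
Exchanging the networks completes the proof of Theorem 1(b).

## 3. Diffusion on circulant networks

Two undirected circulant networks have $\rho=1$ and a common basis of eigenvectors. Applying Eq. (10) to each eigenvector, as in the derivation of Eq. (12), gives
$$\kappa\le1-\ln(1-8h)\qquad\text{for }h<1/8. \tag{18}$$
This bound is independent of $N$.

The cosine dissimilarity has no such property. For even $N\ge4$ and $0<\alpha\le1/2$, consider two communities formed by the even and the odd nodes:
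$$w_{i\to j}=\begin{cases}2(1-\alpha)/(N-2)&\text{if } i-j\text{ is even and } i\ne j,\\ 2\alpha/N&\text{if } i-j\text{ is odd.}\end{cases} \tag{19}$$
The eigenvalues of $\hat{\mathcal L}$ are $0$, $2\alpha$, and $\zeta=1+2(1-\alpha)/(N-2)$, the last with multiplicity $N-2$.

We compare $\alpha$ with $\alpha'<\alpha$. For every $i$, Eq. (2) equals one minus the cosine between the vectors $\mathbf e=(e^{-t\xi_l})_l$ and $\mathbf e'=(e^{-t\xi'_l})_l$. It is therefore at most $2|\mathbf e-\mathbf e'|^2/|\mathbf e|^2$. Since $\zeta,\zeta'\in[1,2]$ and $|\zeta-\zeta'|\le1/(N-2)$,
$$|\mathbf e-\mathbf e'|^2\le e^{-4\alpha't}+\frac1{N-2},\qquad |\mathbf e|^2\ge1+(N-2)e^{-4t}.$$
Using $z^{\alpha'}\le1+z$ with $z=(N-2)e^{-4t}$, we obtain
$$|\bar{\mathcal D}|_{\max}\le4(N-2)^{-\alpha'}. \tag{20}$$

For fixed $\alpha$ and $\alpha'$ this tends to zero, although the relaxation times differ by the arbitrary factor $\alpha/\alpha'$. Maximizing $\mathcal D_i$ over $i$ would not help, since it is independent of $i$. In contrast, the probability of being in the initial community is $(1+e^{-2\alpha t})/2$, so for every $N$
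$$h\ge\frac1{2\sqrt2}\,\sup_t\,(e^{-2\alpha't}-e^{-2\alpha t}).$$

## 4. The effect of rewiring

### 4.1. Exchange of two nodes

Take the network of Eq. (19) with $\alpha=N^{-2}$. Obtain a second network by exchanging one even and one odd node. The two networks are isomorphic, $\rho=1$, and $\Lambda=1+2\log_2N$.

Let $\phi$ and $\phi'$ be the vectors with entries $\pm N^{-1/2}$ that indicate the communities. Then
$$\Delta_t=(e^{-2\alpha t}-e^{-\zeta t})(\phi\phi^{\mathrm T}-\phi'\phi'^{\mathrm T}),\qquad \delta:=1-(\phi^{\mathrm T}\phi')^2\in[4/N,\,8/N].$$
The squared Frobenius norm of $\Delta_t$ is at most $2\delta\le16/N$.

Both propagators are symmetric, and all their rows have the same Euclidean norm, which is at least $N^{-1/2}$. Hence $0\le\mathcal D_i(t)\le\frac N2\sum_j(\Delta_t)_{ij}^2$. We conclude that
$$\sup_t\|\Delta_t\|_{\mathrm F}\le\frac4{\sqrt N},\qquad |\bar{\mathcal D}|_{\max}\le\frac8N,\qquad \frac{\mathcal E'(\phi)}{\mathcal E(\phi)}=\frac{2\alpha+(\zeta-2\alpha)\delta}{2\alpha}\ge N. \tag{21}$$

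Thus the measures of Refs. [5, 11] tend to zero, and every distance based only on eigenvalues vanishes, while a cut changes by a factor of at least $N$.

Averaging the Hellinger distance over initial nodes also fails. Indeed, $\Delta_t$ has fewer than $4N$ nonzero entries, each of modulus at most $2/N$, so
$$\frac1N\sum_i\mathcal H_i(t)^2\le\frac1{2N}\sum_{i,j}|(\Delta_t)_{ij}|\le\frac4N .$$
The maximum over nodes in Eq. (3) is therefore essential.

### 4.2. Ring with internal states

We now show that $\Lambda$ cannot be removed from Theorem 1. The construction hides a change of coordinates at many time scales, in the spirit of the correctors used in homogenization [19].

**Theorem 2.** *For all integers $m\ge2$ and $n\ge1$, there are two isomorphic weighted networks with $N=8(2m)^n$ nodes such that $\rho=1$, $h\le7/m$, $\Lambda\le8n\log_2m$, and*
$$\kappa\ge1+\frac{2u+u^2}{\pi}\ge(1+u)^{2/\pi},\qquad u=\frac{\sqrt n}{m}. \tag{22}$$

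*Proof.* A node $(x,\beta)$ consists of a position $x$ on a ring of length $Z=8m^n$ and a string $\beta\in\{0,1\}^n$. Put
$$q_k=m^{-2k},\qquad \ell_k=m^{k-1},\qquad v=1-\sum_{k=1}^nq_k\ge\tfrac23 .$$
In both networks, $x$ moves to each neighbor at rate $v/2$, and $\beta_k$ flips at rate $q_k$. In the first network a flip leaves $x$ unchanged. In the second, the flip $0\to1$ of $\beta_k$ adds $\ell_k$ to $x$, and the reverse flip subtracts it.

The rates are symmetric and sum to one, so $\rho=1$. The map $(x,\beta)\mapsto(x+\sum_k\ell_k\beta_k,\,\beta)$ is an isomorphism. The first process is a product, and therefore
$$\xi_*=\min\{v[1-\cos(2\pi/Z)],\;2q_n\}\ge m^{-2n}/12 .$$
This gives the bound on $\Lambda$.

*The distance.* The internal states have the same law in both processes. Conditionally on them, the displacements at time $t$ are $X$ and $X+Y$. Here $X$ is a difference of two independent Poisson variables of mean $\lambda=vt/2$, independent of the internal states, and
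$$Y=\sum_k\ell_k[\beta_k(t)-\beta_k(0)] .$$

For a Poisson variable $\Pi$ of mean $\lambda$, the squared Hellinger distance between $\Pi$ and $\Pi+1$ is
$$1-\mathbb E\sqrt{\Pi/\lambda}=\tfrac12\mathbb E\big(\sqrt{\Pi/\lambda}-1\big)^2\le\tfrac12\mathbb E(\Pi/\lambda-1)^2=\frac1{vt}.$$
Adding independent noise and reducing modulo $Z$ do not increase this distance. By the triangle inequality, $\mathcal H_i(t)^2\le\mathbb E\min\{1,Y^2/(vt)\}$.

Let $s_k=m^{-k}\sqrt t$. The probability that $\beta_k(t)\ne\beta_k(0)$ is at most $\min\{1,s_k^2\}$, and $\ell_k/\sqrt t=1/(ms_k)$. Minkowski's inequality gives
$$\mathcal H_i(t)\le\frac1{\sqrt v}\sum_k\min\{1,s_k\}\,\min\Big\{1,\frac1{ms_k}\Big\}.$$
The terms with $s_k\le1/m$ sum to at most $2/m$, and so do those with $s_k>1$. At most one other term remains, and it equals $1/m$. Hence $h\le5/(m\sqrt v)\le7/m$.

*The Dirichlet forms.* Let $\theta=2\pi/Z$ and $c=1/u$, and consider
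$$f(x,\beta)=\exp\Big[\mathrm i\theta\Big(x+c\sum_k\ell_k\beta_k\Big)\Big].$$
Equation (1) extends to complex functions by adding the forms of the real and imaginary parts. Since $\sum_kq_k\ell_k^2=u^2$,
$$\mathcal E(f)=v(1-\cos\theta)+\sum_kq_k[1-\cos(c\ell_k\theta)]\le\theta^2 .$$
In $\mathcal E'(f)$, the number $c$ is replaced by $1+c$. We have $(1+c)\ell_k\theta\le\pi/2$, and $\sin y\ge2y/\pi$ on $[0,\pi/2]$. Therefore
$$\mathcal E'(f)-\mathcal E(f)=\sum_kq_k\int_{c\ell_k\theta}^{(1+c)\ell_k\theta}\sin y\,dy\ge\frac{\theta^2u^2(2c+1)}{\pi}=\frac{\theta^2(2u+u^2)}{\pi}.$$
This proves the first inequality of Eq. (22). The second is Bernoulli's inequality. ∎

To compare the two theorems, take $m\ge210$, $h_0=7/m$ and $\Lambda_0=8n\log_2m$. Let $\kappa_{\max}$ be the supremum of $\kappa$ over pairs with $\rho=1$, $h\le h_0$ and $\Lambda\le\Lambda_0$. Then, with universal constants $c_0,C>0$,
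$$\frac2\pi\ln\Big(1+c_0h_0\sqrt{\frac{\Lambda_0}{\ln(1/h_0)}}\Big)\le\ln\kappa_{\max}\le C\ln\big(1+h_0\sqrt{\Lambda_0}\big). \tag{23}$$
For fixed $h_0$ and $\Lambda_0\to\infty$, the worst value of $\ln\kappa$ is thus of exact order $\ln\Lambda_0$. In the example, $\kappa$ grows at least in proportion to $\log N$, however small the fixed value of $h_0$ is.

## 5. Conclusions

We have shown that a comparison of diffusive states can certify the structure of an undirected network, provided that the Hellinger distance is taken from every initial node. For equal stationary distributions, the metric $h$ controls all eigenvalues with a size-independent relative error. It controls all cuts and commute times within the factor $(1+h\sqrt\Lambda)^{O(1)}$. The cosine dissimilarity and the graph diffusion distance admit no bound of this form.

The ring with internal states shows that the dependence on $\Lambda$ is necessary. It also locates the accuracy needed to force $\kappa\to1$: the condition $h=o(\Lambda^{-1/2})$ suffices, and it can be relaxed by at most a factor of order $\sqrt{\ln\Lambda}$.

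Three questions remain open. The first is whether the factor $\ln(1/h_0)$ in Eq. (23) also belongs in the upper bound. The second is the best exponent in Eq. (5), which lies between $1$ and $43$; we have not tried to optimize it. The third concerns directed networks and walks with resetting, where $h$ remains a metric but our proofs, which use reversibility, do not apply.
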